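\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newcommand{\E}{\mathbb{E}^2}
\newcommand{\HH}{\mathbb{H}^2}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}

\title{Alexander's perimeter conjecture for exposed disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
R.~Alexander conjectured in 1985 that contracting the centers of finitely many congruent disks cannot decrease the perimeter of their intersection. We prove this for any number of disks and any contraction, provided that each disk reaches the boundary of the union before the contraction. The proof also works in the hyperbolic plane, for every radius. Our main tools are a Crofton formula for the arc distance between the centers and a short closed walk in their Delaunay triangulation. The conjecture in full remains open.
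\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Contractions and perimeters.}
Fix $r>0$ and let $B(x)$ be the closed disk of radius $r$ centered at $x$, in the Euclidean plane $\E$ or the hyperbolic plane $\HH$. For a finite set $X$ put
$$K(X)=\bigcap_{x\in X}B(x),\qquad U(X)=\bigcup_{x\in X}B(x).$$
A \emph{contraction} of $X$ is a map $f$ from $X$ to the same plane that increases no distance. It need not be the end result of a continuous contracting motion.

The area of the intersection is monotone under contractions:
\begin{equation}\label{eq:KP}
\area K(f(X))\ge \area K(X).
\end{equation}
In $\E$ this is part of the planar Kneser--Poulsen conjecture, proved by Bezdek and Connelly \cite{BC}. In $\HH$ it is a theorem of Csik\'os and Horv\'ath \cite{CH}. \emph{Alexander's conjecture} \cite{A} states that in $\E$ one also has
\begin{equation}\label{eq:A}
\per K(f(X))\ge \per K(X).
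\end{equation}
The perimeter of $K(X)$ is the derivative of its area with respect to $r$, so \eqref{eq:A} is a sharpening of \eqref{eq:KP}. In the limit $r\to\infty$ it becomes the theorem of Sudakov, Alexander, and Capoyleas--Pach \cite{S,A,CP} that a contraction cannot increase the perimeter of the convex hull.

Bezdek, Connelly and Csik\'os \cite{BCC} proved \eqref{eq:A} in several special cases, including that of at most four disks. Bezdek \cite{B} recently proved it for uniform contractions, where a single number separates all the old distances from all the new ones.

\paragraph{Statement of results.}
A point $x\in X$ is \emph{exposed} in $X$ if the circle $\partial B(x)$ meets $\partial U(X)$. Equivalently, some disk of radius $r$ has $x$ on its boundary and no point of $X$ in its interior. Otherwise $x$ is \emph{covered}. A point $x$ is \emph{active} in $X$ if $\partial B(x)$ contributes an arc of positive length to $\partial K(X)$. We assume throughout that $K(X)$ has interior points, since otherwise its perimeter is zero. By \eqref{eq:KP}, $K(f(X))$ then has interior points too.

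\begin{theorem}\label{thm:main}
Let $X$ be a finite subset of $\E$ or $\HH$, and let $r>0$ be arbitrary. If every point of $X$ is exposed, then \eqref{eq:A} holds for every contraction $f$ of $X$.

More generally, let $f$ be a contraction of any $X$, and let $A\subset X$ be mapped bijectively onto the set of active points of $f(X)$. If every point of $A$ is exposed in $A$, then \eqref{eq:A} holds.
\end{theorem}

Since discarding disks can only enlarge the intersection, the theorem says something about every configuration.

\begin{cor}
Let $E$ be the set of exposed points of $X$. Then $\per K(f(E))\ge\per K(X)$ for every contraction $f$.
\end{cor}

The proof of Theorem \ref{thm:main} has the following by-product. Equality holds in it for any two disks.

\begin{theorem}\label{thm:union}
If $X\subset\E$ and $K(X)$ has interior points, then
$$\per U(X)+\per K(X)\le 4\pi r .$$
\end{theorem}

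\paragraph{Sketch of the proofs.}
The \emph{arc distance} $\theta(x,y)$ is the angle subtended by the segment $xy$ at the center of a circle of radius $r$ through $x$ and $y$. It increases with the ordinary distance. By the Gauss--Bonnet theorem, the problem reduces to comparing the arc lengths of the polygons of active points before and after the contraction.

The arc distance is not a metric, and we use this in two opposite ways. On the active points of $f(X)$ it is a positive combination of cut metrics. Hence the active polygon is the shortest closed walk through its vertices (Proposition \ref{prop:tour}). For a sufficiently flat triangle, on the other hand, the triangle inequality is reversed. So before the contraction we can push the active polygon inwards across flat Delaunay triangles without lengthening it, until it passes through all the exposed points (Proposition \ref{prop:walk}). The image of this walk under $f$ gives the comparison.

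\paragraph{Earlier work on the ingredients.}
The closest earlier work is \cite{BCC}; see also \cite[\S2]{BLNP}. The arc distance, its reversed triangle inequality and its quadrilateral inequality appear there in the Euclidean case. They suffice when the points of $A$ are active before the contraction as well. Passing from quadrilateral inequalities to shortest tours and cut metrics is classical \cite{K,BD}. The order in which we remove triangles is the usual collapse of a Delaunay triangulation onto an alpha complex \cite{EKS,Ed}. The new step is to observe that this collapse does not increase arc length, and so reaches centers far inside the convex hull at no cost.

\paragraph{Contents of this article.}
Section \ref{sec:ex} gives two examples. Section \ref{sec:prelim} collects the facts about lenses and active polygons. The two propositions are proved in Sections \ref{sec:tour} and \ref{sec:walk}, and the theorems in Section \ref{sec:proofs}. Section \ref{sec:general} describes what is left of the conjecture.

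\section{Two examples}\label{sec:ex}

Both examples are in $\E$. They show that exposed configurations can be far from convex position.

\subsection{Three tangent disks}
Three mutually tangent disks of radius $r$ enclose a curvilinear triangle with concave sides. Let $X$ be any finite subset of its boundary that contains the three corners. The circumradius of $X$ is $r/\sqrt3$, so $K(X)$ has interior points. Only the three corners lie on the boundary of the convex hull, and only they are active. Yet every point of $X$ is exposed, as one of the three given disks shows. Hence \eqref{eq:A} holds for every contraction of $X$, however many points $X$ has.

\subsection{Graphs}
Let $X$ lie on the graph of a $C^2$ function $g:\mathbb R\to\mathbb R$ with $|g''|\le 1/r$. The lower half of a circle of radius $r$ is a graph with second derivative at least $1/r$. So a disk of radius $r$ tangent to the graph of $g$ from above has no point of that graph in its interior. Thus all points of $X$ are exposed, however often $g$ oscillates.

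\section{Preliminaries}\label{sec:prelim}

We treat both planes together. Put $\sn t=t$, $\cs t=1$ in $\E$, and $\sn t=\sinh t$, $\cs t=\cosh t$ in $\HH$.

\subsection{Arc distance and lenses}
For points $x,y$ at distance $d<2r$, the arc distance $\theta=\theta(x,y)\in[0,\pi)$ is given by
\begin{equation}\label{eq:theta}
\sn(d/2)=\sn r\,\sin(\theta/2).
\end{equation}
A \emph{closed walk} $W$ is a cyclic sequence of points, with repetitions allowed. Its \emph{arc length} $\theta(W)$ is the sum of the arc distances between consecutive points.

For $x\neq y$, the \emph{lens} $L(x,y)$ is the closed region bounded by the two minor arcs of radius $r$ from $x$ to $y$. These arcs meet the chord $xy$ at the angle $\alpha_0\in(0,\pi/2)$ given by
\begin{equation}\label{eq:alpha}
\cos\alpha_0=\frac{\cos(\theta/2)}{\cs(d/2)} .
\end{equation}
The part of a circle of radius $r$ lying in a disk $B(z)$ with a different center is empty, a point, or an arc shorter than a semicircle. It follows that
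\begin{equation}\label{eq:lens}
x,y\in B(z)\quad\Longrightarrow\quad L(x,y)\subset B(z).
\end{equation}

\begin{lemma}\label{lem:reverse}
If $z\in L(x,y)$, then $\theta(x,z)+\theta(z,y)\le\theta(x,y)$.
\end{lemma}

\begin{proof}
If $z$ lies on one of the two boundary arcs, equality holds. Otherwise move $z$ away from the line $xy$, along the perpendicular, until it reaches such an arc. This increases its distances to both $x$ and $y$.
\end{proof}

A \emph{cycle} is a complete curve of constant curvature: a line, a circle or, in $\HH$, a horocycle or an equidistant curve. A cycle other than a line bounds a convex region. We call a cycle \emph{flat} if it is not a circle of radius less than $r$. Its \emph{short arc} between two of its points is the minor arc for a circle, and the bounded arc otherwise.

In a conformal model, the cycles through $x$ and $y$ form an ordinary pencil of circles. On each side of the chord, their arcs are nested according to the angle they make with the chord. The angle of the short arc increases with the curvature, and the angles on the two sides of one circle add up to $\pi$. For $0<|xy|<2r$ this gives the following facts.
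\begin{itemize}
\item[(P1)] The lens $L(x,y)$ is the union of the short arcs from $x$ to $y$ of the flat cycles through these points.
\item[(P2)] A circle of radius less than $r$ through $x$ and $y$ has $L(x,y)\setminus\{x,y\}$ in the interior of its disk.
\item[(P3)] Suppose a flat cycle through $x$ and $y$ has its short arc strictly on one side of the line $xy$. Then the points of $L(x,y)$ strictly on the other side are interior to its convex region.
\end{itemize}

\subsection{The active polygon}
Let $X$ have at least two points, and write $K=K(X)$. For $x\in X$, the set $\partial B(x)\cap K$ is an intersection of arcs shorter than a semicircle, so it is connected. Thus each active point contributes exactly one arc to $\partial K$. Let $x_1,\dots,x_n$ be the active points in the counterclockwise order of their arcs, with indices taken modulo $n$, and let $v_a$ be the vertex of $K$ between the arcs of $x_a$ and $x_{a+1}$. Note that $n\ge 2$ and $K=K(\{x_1,\dots,x_n\})$. Put
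$$S(X)=\sum_{a=1}^n\theta(x_a,x_{a+1}).$$
The exterior angle of $K$ at $v_a$ is $\theta(x_a,x_{a+1})$. By the Gauss--Bonnet theorem,
\begin{equation}\label{eq:GB}
\per K=
\begin{cases}
r\,\bigl(2\pi-S(X)\bigr)&\text{in }\E,\\[2pt]
\tanh r\,\bigl(2\pi+\area K-S(X)\bigr)&\text{in }\HH.
\end{cases}
\end{equation}

Consider the convex set
$$K^*=\bigcap_{z\in K}B(z).$$
It contains $X$ and, by \eqref{eq:lens}, the lens of any two of its points. Since $K$ has interior points, $K^*$ lies in a disk of radius less than $r$.

Let $C_a$ be the minor arc of $\partial B(v_a)$ from $x_a$ to $x_{a+1}$. It lies in $K^*$, and $K^*\subset B(v_a)$, so $C_a\subset\partial K^*$. As one passes $v_a$, the outer normal of $K$ turns counterclockwise. Hence $C_a$ runs counterclockwise around $v_a$, and therefore along $\partial K^*$. The arcs $C_a$ lie on distinct circles and form a closed curve, so they traverse $\partial K^*$ exactly once. Thus $K^*$ is the convex polygon $x_1\dots x_n$ with half a lens attached to each side. For $n=2$ the polygon is a segment and $K^*$ is a lens.

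\section{The shortest walk through the active points}\label{sec:tour}

\begin{prop}\label{prop:tour}
Let $W$ be a closed walk whose set of vertices is exactly the set of active points of $X$. Then $\theta(W)\ge S(X)$.
\end{prop}

\begin{lemma}\label{lem:twist}
Let $x(s)$ and $y(t)$ move counterclockwise, with unit speed, along the interiors of two different arcs $C_a$ and $C_b$. Then
$$\frac{\partial^2}{\partial s\,\partial t}\,\theta\bigl(x(s),y(t)\bigr)\ge0 .$$
\end{lemma}

\begin{proof}
Let $d=|xy|$, and let $\alpha,\beta\in(0,\pi)$ be the angles at $x$ and $y$ between the chord $xy$ and the arc of $\partial K^*$ that runs counterclockwise from $x$ to $y$. The first and second variation formulas for the distance give
$$\partial_sd=-\cos\alpha,\qquad \partial_td=\cos\beta,\qquad
\partial_s\partial_td=\frac{\sin\alpha\sin\beta}{\sn d}.$$
Regard $\theta$ as a function of $d$. Differentiating \eqref{eq:theta} and using \eqref{eq:alpha}, one finds
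$$\theta'=\frac{\cs(d/2)}{\sn r\,\cos(\theta/2)}>0,\qquad
\frac{\theta''}{\theta'}=\frac1{\sn d}\left(\frac{\cs^2(d/2)}{\cos^2(\theta/2)}-1\right)
=\frac{\tan^2\alpha_0}{\sn d}.$$
Therefore
$$\partial_s\partial_t\theta=\frac{\theta'}{\sn d}
\left(\sin\alpha\sin\beta-\tan^2\alpha_0\,\cos\alpha\cos\beta\right).$$
The lens $L(x,y)$ lies in $K^*$, hence on one side of the tangent lines to $\partial K^*$ at $x$ and at $y$. So $\alpha,\beta\in[\alpha_0,\pi-\alpha_0]$. This means that $|\cot\alpha|$ and $|\cot\beta|$ are at most $\cot\alpha_0$, and the last bracket is non-negative.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tour}]
Write $\theta_{ij}=\theta(x_i,x_j)$. Removing two different sides $x_ax_{a+1}$ and $x_bx_{b+1}$ of the active polygon splits its vertices into two non-empty groups. Give this split the weight
$$w_{ab}=w_{ba}=\tfrac12\left(\theta_{a+1,b+1}-\theta_{a,b+1}-\theta_{a+1,b}+\theta_{ab}\right).$$
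Integrating Lemma \ref{lem:twist} over $C_a\times C_b$ shows that $w_{ab}\ge0$. (Integrate over compact interior subarcs, and then use the continuity of $\theta$.)

For $1\le i<j\le n$, the splits separating $x_i$ from $x_j$ are those with $i\le a<j\le b<i+n$. The sum of their weights telescopes:
$$\sum_{a=i}^{j-1}\ \sum_{b=j}^{i+n-1}w_{ab}
=\tfrac12\left(\theta_{ji}-\theta_{ii}-\theta_{jj}+\theta_{ij}\right)=\theta_{ij}.$$
We obtain the Crofton formula
\begin{equation}\label{eq:crofton}
\theta(W)=\sum_{1\le a<b\le n}w_{ab}\,N_{ab}(W),
\end{equation}
where $N_{ab}(W)$ is the number of steps of $W$ that pass from one group of the split to the other. A closed walk through all the vertices has $N_{ab}\ge2$ for every split. For the active polygon itself, $N_{ab}=2$.
\end{proof}

\section{A short walk through the exposed points}\label{sec:walk}

\begin{prop}\label{prop:walk}
There is a closed walk $W$ with vertices in $X$ that passes through every exposed point of $X$ and satisfies $\theta(W)\le S(X)$.
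\end{prop}

The proof has three steps. We pass from the active polygon to the convex hull, push the walk across the flat Delaunay triangles, and check that no exposed point has been missed.

\medskip\noindent\textbf{Step 1.} \emph{The convex hull.}

Let $W_0$ be the walk that goes counterclockwise around $\conv X$ through all the points of $X$ on its boundary. If $X$ is collinear, $W_0$ goes along the line and back.

\begin{lemma}\label{lem:hull}
$\theta(W_0)\le S(X)$.
\end{lemma}

\begin{proof}
We have $\conv\{x_1,\dots,x_n\}\subset\conv X\subset K^*$. So the part of $W_0$ from $x_a$ to $x_{a+1}$ is a convex chain lying in one half of $L(x_a,x_{a+1})$. It suffices to show that a convex chain $z_0,\dots,z_m$ lying in one half of $L(z_0,z_m)$ has arc length at most $\theta(z_0,z_m)$.

We use induction on $m$, the case $m=1$ being trivial. By (P1), each intermediate vertex lies on the short arc of a flat cycle from $z_0$ to $z_m$. Choose $z_j$, with $0<j<m$, for which this arc is outermost. By convexity, the chain $z_0,\dots,z_j$ lies between the chord $z_0z_j$ and the corresponding part of that arc. By (P1) again, it lies in one half of $L(z_0,z_j)$. The same holds for $z_j,\dots,z_m$ and $L(z_j,z_m)$. By the induction hypothesis and Lemma \ref{lem:reverse}, the arc length of the chain is at most
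$$\theta(z_0,z_j)+\theta(z_j,z_m)\le\theta(z_0,z_m).\qedhere$$
\end{proof}

If $X$ is collinear, we take $W=W_0$. Assume from now on that it is not.

\medskip\noindent\textbf{Step 2.} \emph{Pushing the walk inwards.}

Fix a Delaunay triangulation of $X$. This is a triangulation of $\conv X$, with vertex set $X$, in which the convex region bounded by the cycle circumscribed about any triangle has no point of $X$ in its interior. In $\E$ one obtains it by triangulating the lower faces of the convex hull of the points lifted to a paraboloid. In $\HH$ one uses the hyperboloid model and the faces of the convex hull that are visible from the origin.

Call a triangle \emph{flat} if its circumscribed cycle is flat. One vertex of a flat triangle lies on the short arc between the other two. This is clear for a horocycle or an equidistant curve. For a circle of radius at least $r$, the triangle cannot contain the center, because its vertices lie in a disk of radius less than $r$; so they lie on an open semicircle. We call this vertex the \emph{apex}, and the opposite side the \emph{base}. By (P1), the apex lies in the lens of the base. By Lemma \ref{lem:reverse}, the base is strictly longer than each of the other two sides.

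\begin{lemma}\label{lem:order}
Suppose the base of a flat Delaunay triangle $T$ is also a side of another Delaunay triangle $T'$. Then $T'$ is flat, and its base is longer than that of $T$.
\end{lemma}

\begin{proof}
Let $xy$ be the base of $T$ and $z\in L(x,y)$ its apex. If $T'$ were not flat, then $z$ would be interior to its circumscribed disk, by (P2). If $T'$ were flat with base $xy$, then $z$ would be interior to its circumscribed region, by (P3). Both cases contradict the Delaunay property. So $T'$ is flat, and $xy$ is one of its two shorter sides.
\end{proof}

Start with the walk $W_0$ and process the flat triangles in order of decreasing base length. To process $T$, orient its base $x\to y$ so that $T$ lies on the left, and let $z$ be its apex. Replace the step $x\to y$ of the walk by the two steps $x\to z\to y$. Note that $T$ lies on the right of both new steps.

We must check that $x\to y$ is a step of the walk at that moment. If $xy$ lies on the boundary of $\conv X$, it is a step of $W_0$. Otherwise, by Lemma \ref{lem:order}, the triangle on its right is flat and was processed earlier, which created this step. In either case the step is still present, since a step is removed only when the triangle on its left is processed.

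By Lemma \ref{lem:reverse}, no replacement increases the arc length, and no vertex is ever lost. So the final walk $W$ satisfies
\begin{equation}\label{eq:W}
\theta(W)\le\theta(W_0)\le S(X).
\end{equation}
It passes through all points of $X$ on the boundary of $\conv X$, and through all vertices of flat triangles.

\medskip\noindent\textbf{Step 3.} \emph{The remaining points are covered.}

Let $x\in X$ be an interior point of $\conv X$ at which no Delaunay triangle is flat. Let $y_1,\dots,y_m$ be its Delaunay neighbors in cyclic order. Place $x$ at the origin of $\E$, or of the Poincar\'e disk, and apply the inversion $y\mapsto y^*=y/|y|^2$.

A disk of radius $\rho$ with $x$ on its boundary becomes a half-plane $\{\langle y^*,u\rangle\ge\delta(\rho)\}$. Here $u$ is a unit vector, and $\delta(\rho)$ equals $1/(2\rho)$ in $\E$ and $\coth\rho$ in $\HH$. In both cases $\delta$ is decreasing.

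The line $y_j^*y_{j+1}^*$ is the image of a circumscribed circle of radius less than $r$. So its distance from the origin exceeds $\delta(r)$. The polygon $y_1^*\dots y_m^*$ is star-shaped about the origin, and it therefore contains in its interior the closed disk of radius $\delta(r)$ centered there. Consequently, for every $u$ there is a $j$ with $\langle y_j^*,u\rangle>\delta(r)$. In other words, every disk of radius $r$ with $x$ on its boundary contains some $y_j$ in its interior, and $x$ is covered.

This completes the proof of Proposition \ref{prop:walk}.\qed

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:union}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A point that is exposed in $X$ is exposed in every subset containing it, so it suffices to prove the second statement. If $A$ is a single point, then $K(f(X))$ is a whole disk and \eqref{eq:A} is clear. Assume that $A$ has at least two points.

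Apply Proposition \ref{prop:walk} to $A$. Since all points of $A$ are exposed in $A$, we get a closed walk $W$ with vertex set $A$ and $\theta(W)\le S(A)$. The walk $f(W)$ has vertex set $f(A)$, which is exactly the set of active points of $f(X)$. The arc distance increases with the distance, so Proposition \ref{prop:tour} gives
$$S(f(A))=S(f(X))\le\theta(f(W))\le\theta(W)\le S(A).$$
By \eqref{eq:GB}, together with \eqref{eq:KP} in the hyperbolic case, it follows that
$$\per K(f(X))=\per K(f(A))\ge\per K(A).$$
Finally, $K(X)\subset K(A)$ and both sets are convex, so $\per K(A)\ge\per K(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:union}]
For one or two disks equality holds. Otherwise, both perimeters depend continuously on the distinct points of $X$. So we may assume that no three of these points are collinear, no four are concyclic, and no three lie on a circle of radius $r$.

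The union $U(X)$ is star-shaped about an interior point of $K(X)$, and its boundary is a simple closed curve made of circular arcs. The vertices of this curve are the centers of the disks of radius $r$ that have two points $x,y\in X$ on the boundary and none inside. At such a vertex the boundary turns backwards through the angle $\theta(x,y)$. Hence
\begin{equation}\label{eq:U}
\per U(X)=r\Bigl(2\pi+\sum\theta(x,y)\Bigr),
\end{equation}
where the sum is over the oriented pairs $x\to y$ for which the disk of radius $r$ through $x$ and $y$, with center on the right, has no point of $X$ inside.

Such a pair is a Delaunay edge. For a Delaunay edge, it suffices to test this disk against the third vertices of the adjacent triangles. The part of the disk on the left of $x\to y$ is half of $L(x,y)$. Comparing arcs in the pencil through $x$ and $y$, we see that the disk is empty if and only if both of the following hold:
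\begin{itemize}
\item the triangle on the left, if there is one, is not a flat triangle with base $xy$;
\item the triangle on the right, if there is one, is flat, and $xy$ is not its base.
\end{itemize}
The second condition says that $x\to y$ enters the walk of Step 2 in Section \ref{sec:walk}, and the first says that it is never removed. So the sum in \eqref{eq:U} equals $\theta(W)$. By \eqref{eq:W} and \eqref{eq:GB},
$$\per U(X)\le r\bigl(2\pi+S(X)\bigr)=4\pi r-\per K(X).\qedhere$$
\end{proof}

\section{Towards the general case}\label{sec:general}

Theorem \ref{thm:main} does not settle Alexander's conjecture. Together with the four-disk theorem of \cite{BCC}, it shows what a counterexample would have to look like. Discard the points whose images are not active. At least five points must remain, and one of the remaining disks must be covered by the others before the contraction, although it contributes an arc to the boundary of the intersection afterwards.

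Formula \eqref{eq:crofton} locates the difficulty. Let $W$ be the walk of Proposition \ref{prop:walk} for the set $A$, and let $w_{ab}$ be the weights of the active polygon of $f(A)$. Then
$$S(A)-S(f(A))\ \ge\ \bigl[\theta(W)-\theta(f(W))\bigr]+\sum_{a<b}w_{ab}\bigl(N_{ab}(f(W))-2\bigr).$$
The only negative terms on the right come from splits in which one group consists entirely of images of covered points. The conjecture would follow if these terms were always outweighed by the shortening of the walk and by its repeated crossings of the other splits. We have not been able to prove this.

\end{document}
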